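\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\ra{\rightarrow}
\def\mR{\mathbb{R}}
\def\mZ{\mathbb{Z}}
\def\mT{\mathbb{T}}
\def\E{\mathbb{E}}
\def\ee{\mathbf{e}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}

\begin{document}
\title{Sharp mixing rates of directed cycles with added connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the pure drift Markov chain on a cycle of $n$ nodes with $k$ random, fully interconnected hubs. Gerencs\'er and Hendrickx bounded its mixing rate from below by $k/(n\log^\gamma k)$, for $\gamma>4$ and $k$ a power of $n$. We find the exact asymptotics of the mixing rate whenever $k\ra\infty$. It is $(1+o(1))k/n$ if and only if $k/\log n\ra\infty$, and an explicit function describes the loss for smaller $k$. When $k$ is a power of $n$ we also obtain the limit law of the fluctuations. For general interconnections of the hubs we prove the optimal uniform bound, which loses a single logarithm.
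\end{abstract}

\section{Introduction}

The mixing rate, or absolute spectral gap, of a Markov chain is the quantity governing its exponential convergence to equilibrium. It therefore controls the long run performance of sampling and distributed averaging algorithms. Two small modifications are known to improve mixing substantially: giving up reversibility \cite{DHN}, and adding a few random edges \cite{AL}.

Gerencs\'er and Hendrickx \cite{GH} combined the two on the cycle. Their chain moves deterministically along a cycle of $n$ nodes, except at $k$ random hubs, from where it jumps to a uniformly chosen hub. If $\log n/\log k$ stays in a compact subset of $(1,\infty)$, they proved that the mixing rate satisfies $\lambda>k/(n\log^\gamma k)$ with high probability, for any $\gamma>4$. In \cite{GH2} they allowed the hubs to be connected by any symmetric doubly stochastic matrix with gap at least $c\log^{-\alpha}k$, and obtained the same bound for $\gamma>7+\alpha$. They also asked there for better logarithmic factors. To our knowledge these are the best bounds available. For a related chain with a bounded number of added edges, the mixing time is studied in \cite{G,FG}.

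We determine $\lambda$ asymptotically for every $k\ra\infty$, $k\le n$. Theorem \ref{thm:main} states that
$$\lambda=(1+o(1))\,\frac kn\,\Phi\Big(\frac{\log n}{k-1}\Big)$$
with high probability, for an explicit decreasing function $\Phi$ with $\Phi(0)=1$. In the range of \cite{GH} there is thus no logarithmic loss at all, although the longest arc has about $(n/k)\log k$ nodes. In that range Theorem \ref{thm:fine} gives the lower tail of $\lambda$ and the next term,
$$\lambda=\frac kn\Big(1-\frac{\log\log\log n+o(1)}{\log k}\Big),$$
and shows that the remaining fluctuations follow a $1$-stable law. Finally, Theorem \ref{thm:general} lowers the exponent $\gamma>7+\alpha$ of \cite{GH2} to $1+\alpha$, without assuming symmetry, and shows that this exponent is optimal.

The reduction to a random polynomial, the comparison with independent arcs and the splitting of the roots by argument come from \cite{GH}. The eigenvector decomposition in Section \ref{sec:general} comes from \cite{GH2}. Our large deviation calculations for random phases parallel those for random Euler products \cite{GS,La}, and the second moment count in Section \ref{sec:few} is in the spirit of those for random lattices \cite{Ro}.

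Section \ref{sec:model} defines the model and collects estimates on the arc lengths. In Section \ref{sec:poly} we state the main theorem and prove it for $k/\log n\ra\infty$. Section \ref{sec:few} covers the remaining range. Fluctuations are treated in Section \ref{sec:fine} and general interconnections in Section \ref{sec:general}. Section \ref{sec:concl} lists what remains open.

\section{Cycles with hubs, arc lengths and mixing rates}
\label{sec:model}

\begin{definition}\label{def:model}
Let $2\le k\le n$. The model $B_n(k)$ is obtained by deleting a uniformly random set of $k$ edges from the directed cycle on $n$ nodes. This leaves $k$ directed paths, called \emph{arcs}, with $L_1,\dots,L_k\ge1$ nodes. The \emph{pure drift Markov chain} follows an arc deterministically, and from its last node it moves to the first node of a uniformly chosen arc.
\end{definition}

\begin{definition}
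The \emph{mixing rate} $\lambda$ is the minimum of $1-|\mu|$ over the eigenvalues $\mu\ne1$ of the transition matrix.
\end{definition}

We write
$$L=n/k,\qquad p=1/L,\qquad q=1-p,$$
and $G$ denotes a geometric variable with $P(G>\ell)=q^\ell$. We assume $k<n$, as $\lambda=1$ for $k=n$. If the arcs are numbered starting from a random one, then $(L_j)$ is a uniform composition of $n$ into $k$ positive parts. Equivalently, it consists of $k$ independent copies of $G$ conditioned to sum to $n$, see \cite[Section 4]{GH}.

Limits are taken along arbitrary sequences of parameters, and a.a.s.\ means with probability tending to $1$. The letters $c,C$ denote positive constants that may change between lines. We put $\mT=\mR/\mZ$ and $\ee(x)=e^{2\pi ix}$. The distance of $x$ from $\mZ$ is $\|x\|$, and $|S|$ is the Lebesgue measure of $S\subset\mT^d$.

The dependence among the lengths will be removed in three ways.

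\begin{lemma}\label{lm:compare}
Let $k\ge6$. An event determined by at most $2k/3$ given lengths has probability at most $C$ times its probability for independent copies of $G$, where $C$ is absolute.
\end{lemma}
\begin{proof}
Let $S_m$ be a sum of $m$ independent copies of $G$. The likelihood ratio is at most $\max_sP(S_m=s)/P(S_k=n)$ for some $m\ge k/3$. The law $Binom(n,p)$ has mean and mode $k$ and variance $qk$, so by Chebyshev's inequality
$$P(S_k=n)=p\,P(Binom(n,p)=k)\ge cp/\sqrt{1+qk}.$$
The numerator is at most $p$. By Fourier inversion it is also at most
$$\frac1{2\pi}\int_{-\pi}^{\pi}\big(1+2q(1-\cos\theta)/p^2\big)^{-m/2}d\theta\le Cp/\sqrt{qm}.$$
Together these bounds give the claim.
\end{proof}

In particular, for integers $T\ge1$ and $L_{\max}=\max_jL_j$,
\begin{equation}\label{eq:longest}
\begin{gathered}
P(L_{\max}>T)\le Ckq^T,\\
\text{and if $kq^T\ra\infty$, then a.a.s.\ at least three $L_j$ exceed $T$.}
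\end{gathered}
\end{equation}

\begin{lemma}\label{lm:couple}
Assume $k\ra\infty$ and $L\ge k^c$. There are $c'>0$ and a coupling with independent exponential variables $X_j$ of mean $1$ such that a.a.s.\ $\max_j|pL_j-X_j|\le k^{-c'}$.
\end{lemma}
\begin{proof}
Given the $X_j$, let $(L_j-1)$ be multinomial with $n-k$ trials and probabilities $X_j/\sum_iX_i$. By Dirichlet's integral every composition has probability $1/\binom{n-1}{k-1}$. A.a.s.\ $\max X_j\le2\log k$ and $|\frac1k\sum X_j-1|\le k^{-1/3}$. On this event Bernstein's inequality shows that a.a.s.\ every $L_j$ is within $L^{2/3}$ of its conditional mean.
\end{proof}

\begin{lemma}\label{lm:round}
Let $(\ell_1,\dots,\ell_{d+1})$ be a uniform composition of $N$, with $d\ra\infty$ and $H=\lfloor N/d^4\rfloor\ge1$. Put $\bar\ell_j=H\lfloor(\ell_j-1)/H\rfloor$. A.a.s.\ the vector $(\bar\ell_j)_{j\le d}$ is such that, conditionally on it, $\ell_1,\dots,\ell_d$ are independent and $\ell_j$ is uniform on $\{\bar\ell_j+1,\dots,\bar\ell_j+H\}$.
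\end{lemma}
\begin{proof}
The conclusion holds if $\sum_{j\le d}(\bar\ell_j+H)<N$. This can only fail when $\ell_{d+1}\le dH$, which has probability at most $dH\cdot d/(N-1)\ra0$.
\end{proof}

\section{Random polynomials and the mixing rate}
\label{sec:poly}

\begin{proposition}[\cite{GH}]\label{prp:poly}
Let $F(w)=\frac1k\sum_jw^{L_j}$. A number $\mu\ne0$ is an eigenvalue of the pure drift chain if and only if $F(1/\mu)=1$.
\end{proposition}
\begin{proof}
A right eigenvector is multiplied by $\mu$ at each step along an arc, so it is determined by its values $x_i$ at the first nodes. The remaining equations are $\mu^{L_i}x_i=\frac1k\sum_jx_j$. They have a nonzero solution exactly if $F(1/\mu)=1$.
\end{proof}

By a \emph{root} we always mean a solution $w\ne1$ of $F(w)=1$. All roots have $|w|\ge1$, and their smallest modulus is $1/(1-\lambda)$.

To state the result we need the distribution of a tilted random phase. For $u\ge0$ let
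$$\Lambda(u)=\log\int_0^1e^{u\cos2\pi\phi}\,d\phi,$$
and let $\nu_u$ be the law on $[-\frac12,\frac12)$ with density $e^{u\cos2\pi\phi-\Lambda(u)}$. The mean of $\ee(\phi)$ under $\nu_u$ is $\Lambda'(u)$. It increases strictly from $0$ to $1$ and is at most $u$. Laplace's method gives, as $u\ra\infty$,
\begin{equation}\label{eq:laplace}
\Lambda(u)=u-\tfrac12\log(2\pi u)+o(1),\quad 1-\Lambda'(u)\sim\frac1{2u},\quad \int\phi^4d\nu_u=O(u^{-2}).
\end{equation}
As $\Lambda''(u)$ is the variance of $\cos2\pi\phi$, the product $u\Lambda''(u)$ is bounded. With $X$ exponential of mean $1$, define
$$I(a)=\sup_{t\ge0}\big\{t-\E\Lambda(te^{aX})\big\},\qquad0<a<1.$$

\begin{lemma}\label{lm:rate}
The function $I$ is a decreasing homeomorphism from $(0,1)$ onto $(0,\infty)$. The supremum is attained at the unique solution $t=t(a)$ of
\begin{equation}\label{eq:tilt}
\E\big[e^{aX}\Lambda'(te^{aX})\big]=1,
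\end{equation}
which is continuous in $a$. As $a\ra0$, we have $t(a)\sim1/(2a)$ and $I(a)=\frac12\log\frac{\pi}{ea}+o(1)$.
\end{lemma}
\begin{proof}
The left side of \eqref{eq:tilt} is jointly continuous, and increases strictly in $t$ from $0$ to $1/(1-a)$. So the maximizer is unique, positive and continuous, and $I$ is positive, continuous and strictly decreasing. From \eqref{eq:tilt} we get $\Lambda'(t(a))\le1-a$, hence $I(a)\le t(a)\ra0$ as $a\ra1$.

For $a\ra0$ write \eqref{eq:tilt} as $\E[e^{aX}(1-\Lambda'(te^{aX}))]=a/(1-a)$. This forces $t\ra\infty$. Then \eqref{eq:laplace} gives $t\sim1/(2a)$ and $I(a)=-\frac{ta}{1-a}+\frac12\log(2\pi t)+o(1)$.
\end{proof}

Let $\Phi$ be the inverse function of $I$, extended continuously by $\Phi(0)=1$.

\begin{theorem}\label{thm:main}
Let $k\ra\infty$ and $n\ge k$. Then the mixing rate of $B_n(k)$ a.a.s.\ satisfies
$$\lambda=(1+o(1))\,\frac kn\,\Phi\Big(\frac{\log n}{k-1}\Big).$$
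In particular, $n\lambda/k\ra1$ in probability if and only if $k/\log n\ra\infty$. If $k=o(\log n)$, then a.a.s.\ $\lambda=(\frac\pi e+o(1))\,k\,n^{-(k+1)/(k-1)}$.
\end{theorem}

The assumption $k\ra\infty$ is necessary. For fixed $k$ and even $n$, all lengths are even with probability tending to $2^{1-k}$, and then $\lambda=0$.

Here is the idea of the proof. For $w=e^{pa}\ee(\alpha)$, the terms of $F(w)$ have moduli close to $e^{aX_j}$, which are integrable precisely when $a<1$. Below this threshold $F$ is close to its mean, and the mean has no root. At a generic argument $\alpha$ the phases can nevertheless align well enough to create a root, with probability about $e^{-(k-1)I(a)}$. There are about $n$ arguments to try, so a root appears when $(k-1)I(a)\approx\log n$.

We start with concentration. For $\Theta\subset\mT$ let
$$\Omega(r,\Theta)=\{s\,\ee(\alpha):1\le s\le r,\ \alpha\in\Theta\}.$$

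\begin{lemma}\label{lm:conc}
Fix $K$, and let $1\le r\le\min(1+Kp,1/q)$. Let $f_1,\dots,f_T$ be polynomials of degree at most $T$ with $|f_\ell(w)|\le Kr^\ell$ for $|w|\le r$, and let $f_\ell=0$ for $\ell>T$. Put $V=\E[r^{2G};G\le T]$. If the deterministic set $\Theta$ is covered by $J\ge1$ intervals of length $p$, then for $0<\eta<1$
$$P\Big(\sup_{\Omega(r,\Theta)}\Big|\frac1k\sum_jf_{L_j}-\E f_G\Big|>\eta\Big)\le\frac{CJ(1+pT)^4}{\eta^2}\exp\Big(-\frac{ck\eta^2}{V+\eta r^T}\Big).$$
\end{lemma}
\begin{proof}
For a fixed $w$, split the sum into two halves and apply Lemma \ref{lm:compare} and Bernstein's inequality to each. A deviation of $\eta/2$ then has probability at most $C\exp(-ck\eta^2/(V+\eta r^T))$. The same bound applies to $\frac1k\sum_{L_j\le T}r^{L_j}$, and $\E[r^G;G\le T]\le rpT$. So we may assume that this last average is at most $C(1+pT)$.

Bernstein's inequality for polynomials gives $|f_\ell'|\le KTr^\ell$ on $|w|\le r$. The function in the supremum is therefore $CT(1+pT)$-Lipschitz. A union bound over a net of mesh $c\eta/(T(1+pT))$ completes the proof.
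\end{proof}

We divide out the trivial solution $w=1$ by setting
$$Y_\ell(w)=(1-qw)(1+w+\dots+w^{\ell-1}),\qquad \bar Y(w)=\frac1k\sum_jY_{L_j}(w).$$
Then $\bar Y(w)=(1-qw)(F(w)-1)/(w-1)$, so $\bar Y$ vanishes at every root. Suppose $r\ge1+ap$ with $0<a\le1$. On the circle $|w|=r$ we have $|1-qw|\le p+|w-1|\le\frac2a|w-1|$. By the maximum principle,
\begin{equation}\label{eq:Ybound}
|Y_\ell(w)|\le 4r^\ell/a\qquad(|w|\le r).
\end{equation}
Moreover $\E Y_{\min(G,T)}(w)=(1-qw)\sum_{\ell=0}^{T-1}(qw)^\ell=1-(qw)^T$, whence
\begin{equation}\label{eq:Ymean}
\big|\E[Y_G(w);G\le T]-1\big|\le5(qr)^T/a\qquad(|w|\le r).
\end{equation}

\begin{proposition}\label{prp:noroot}
Fix $0<a<1$ and let $r=1/(1-ap)$. Assume $k\ra\infty$, and let $\Theta$ be a deterministic set covered by $e^{o(k)}$ intervals of length $p$. Then $\sup_{\Omega(r,\Theta)}|\bar Y-1|\ra0$ in probability. Consequently, a.a.s.\ there is no root in $\Omega(r,\Theta)$.
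\end{proposition}
\begin{proof}
Let $T=\lceil AL\rceil$ for a constant $A$. Then $r^T$, $V$ and $pT$ are bounded, so by Lemma \ref{lm:conc} the contribution of the arcs with $L_j\le T$ is a.a.s.\ uniformly within $o(1)$ of $\E[Y_G;G\le T]$. Since $1-qr=(1-a)pr$, we have
$$(qr)^T\le e^{-(1-a)A},\qquad \E[r^G;G>T]=(qr)^T/(1-a).$$
The first bound controls the error in \eqref{eq:Ymean}. By the second, \eqref{eq:Ybound} and Lemma \ref{lm:compare}, the supremum of the contribution of the other arcs has expectation at most $Ce^{-(1-a)A}$. Now let $A\ra\infty$.
\end{proof}

In the other direction there is a deterministic bound. The polynomial $(F(w)-1)/(w-1)$ does not vanish at $1$. It has degree $L_{\max}-1$, constant term $1$ and leading coefficient at least $1/k$. Taking the product of its zeros we find
\begin{equation}\label{eq:vieta}
1-\lambda\ge k^{-1/(L_{\max}-1)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} when $k/\log n\ra\infty$]
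Proposition \ref{prp:noroot} applies to $\Theta=\mT$, so a.a.s.\ $\lambda>ap$ for each fixed $a<1$. It remains to show that a.a.s.\ $\lambda\le p/(1-\eps)$ for each $\eps\in(0,1)$. This is trivial if $q<\eps$. Otherwise let $T=\lceil(1-\eps)\log k/\log(1/q)\rceil$, so that $kq^T\ge\eps k^\eps$. By \eqref{eq:longest} and \eqref{eq:vieta}, a.a.s.\ $1-\lambda\ge k^{-1/T}\ge q^{1/(1-\eps)}\ge1-p/(1-\eps)$.
\end{proof}

\section{Mixing rates for few hubs}
\label{sec:few}

By passing to subsequences, it remains to prove Theorem \ref{thm:main} for $k=O(\log n)$. We first determine which patterns of phases $(\alpha L_j)_j$ occur as $\alpha$ varies.

Let $d\ra\infty$ and $\log d=o(\log N)$, and set
$$H=\lfloor N/d^4\rfloor,\qquad\delta=N^{-1/d},\qquad\rho=1/\lceil d^2/\delta^2\rceil.$$
For $S\subset\mT^d$, let $S^+$ be its closed $\rho$-neighborhood in the maximum norm. For $\alpha\in\mT^s$, $s\in\{1,2\}$, define the \emph{height}
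$$h(\alpha)=\min_{u\in\mZ^s\setminus\{0\}}\max\big(|u|_\infty,\,H\|u\cdot\alpha\|\big).$$
Write $\mT_N$ for the set of multiples of $1/N$ in $\mT$. If $1\le|v|\le y$ and $\beta\in\mT$, then at most $|v|+2yN/H\le Cyd^4$ points $\alpha\in\mT_N$ satisfy $H\|\beta+v\alpha\|\le y$. Summing over the possible integer vectors, we obtain for $y\ge1$
\begin{equation}\label{eq:count}
\begin{aligned}
\#\{\alpha\in\alpha_0+\mT_N:h(\alpha)\le y\}&\le Cy^2d^4,\\
\#\{\alpha'\in\mT_N:h(\alpha,\alpha')\le y\}&\le Cy^3d^4\qquad\text{if }y<h(\alpha).
\end{aligned}
\end{equation}

\begin{proposition}\label{prp:hit}
Let $\ell=(\ell_1,\dots,\ell_d)$ have independent coordinates, each uniform on some $H$ consecutive integers. Fix $K$, and let $S\subset\mT^d$ be a measurable set on which $\sum_j\|\phi_j\|^2\le Kd\delta^2$.
\begin{enumerate}
\item[(i)] For $\alpha_0\in\mT$ and large $d$, the probability that $\alpha\ell\in S$ for some $\alpha\in\alpha_0+\mT_N$ with $h(\alpha)>d^{30}$ is at most $2N|S^+|+e^{-d}$.
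\item[(ii)] If $N|S|\ge d^{100}$, then a.a.s.\ $\alpha\ell\in S^+$ for some $\alpha\in\mT_N$ with $h(\alpha)\ge d^{12}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}. For the empirical measure $\pi$ of a finite sequence in $\mT^s$, a box $Q$ and $U\ge1$, it states that
$$\big|\pi(Q)-|Q|\big|\le C_s\Big(\frac1U+\sum_{0<|u|_\infty<U}\frac{|\widehat\pi(u)|}{\prod_i\max(1,|u_i|)}\Big).$$
We have $|\E\,\ee(\beta\ell_j)|\le1/(H\|\beta\|)$. Taking $U=h(\alpha)$ gives, for $s\le2$,
\begin{equation}\label{eq:disc}
P(\alpha\ell_j\in Q)=|Q|+O(h(\alpha)^{-1/2}).
\end{equation}

Partition $\mT^d$ into cubes of side $\rho$, and let $\tilde S$ be the union of those meeting $S$. Then $S\subset\tilde S\subset S^+$. On $\tilde S$ we have $\sum\|\phi_j\|\le Cd\delta$, so $\tilde S$ is covered by $C^d$ cubes of side $\delta$. Put $R=\rho^{-6}$, so that $d^{12}\le R=N^{o(1)}$. As $R\le64d^{12}\delta^{-12}$,
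\begin{equation}\label{eq:middle}
d^{30}<h<R\quad\Longrightarrow\quad\delta\le2h^{-1/20}.
\end{equation}

For heights at least $R$, \eqref{eq:disc} gives the probability of each interval or square of side $\rho$ with relative error $O(\rho)=o(1/d)$. Multiplying over $j$ and summing over cubes,
\begin{equation}\label{eq:generic}
\begin{aligned}
P(\alpha\ell\in\tilde S)&=(1+o(1))|\tilde S|&&\text{if }h(\alpha)\ge R,\\
P(\alpha\ell\in\tilde S,\ \alpha'\ell\in\tilde S)&=(1+o(1))|\tilde S|^2&&\text{if }h(\alpha,\alpha')\ge R.
\end{aligned}
\end{equation}
If $d^{30}<h=h(\alpha)<R$, then the covering, \eqref{eq:disc} and \eqref{eq:middle} give
$$P(\alpha\ell\in\tilde S)\le C^d(\delta+h^{-1/2})^d\le h^{-d/30}.$$
By \eqref{eq:count} and a dyadic decomposition these terms sum to at most $e^{-d}$. This proves (i).

For (ii) we also need a bound for correlated pairs. Suppose $h(\alpha)\ge R$ and write $h=h(\alpha,\alpha')$. We claim that every square $Q$ of side $\delta$ satisfies
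\begin{equation}\label{eq:pair}
P\big((\alpha\ell_j,\alpha'\ell_j)\in Q\big)\le C\delta(\delta+1/h).
\end{equation}
Let $\omega(u,v)=H\|u\alpha+v\alpha'\|$. Majorizing the indicator of $Q$ by a product of two Fej\'er kernels bounds the probability by
$$C\delta^2\sum_{|u|,|v|\le1/\delta}\min(1,1/\omega(u,v)).$$
The terms with $\omega>\delta^{-2}$ contribute $O(1)$ to the sum. The other vectors $(u,v)$ lie on one line. Indeed, two independent ones would give an integer $D=uv'-u'v$ with $0<|D|\le2\delta^{-2}$ and $H\|D\alpha\|\le2\delta^{-3}$, contradicting $h(\alpha)\ge R$. On this line, the terms with $\omega\ge h/2$ contribute $O(1/(\delta h))$. Two vectors with $\omega<h/2$ are at distance at least $h$ by the definition of the height, so there are at most $1+2/(\delta h)$ of them. This proves \eqref{eq:pair}.

Since $\delta^d=1/N$, for $d^{30}<h<R$ we deduce
$$P(\alpha\ell\in\tilde S,\ \alpha'\ell\in\tilde S)\le C^d\delta^d(\delta+1/h)^d\le N^{-1}h^{-d/30}.$$
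Let $\mathcal Z$ count the $\alpha\in\mT_N$ with $h(\alpha)\ge R$ and $\alpha\ell\in\tilde S$. By \eqref{eq:count} and \eqref{eq:generic}, $\E\mathcal Z\sim N|\tilde S|\ge d^{100}$. In $\E\mathcal Z^2$ use \eqref{eq:generic} for pairs of height at least $R$, the last display for heights in $(d^{30},R)$, and the trivial bound $P(\alpha\ell\in\tilde S)$ for the rest. With \eqref{eq:count} this gives
$$\E\mathcal Z^2\le(1+o(1))(\E\mathcal Z)^2+e^{-d}+Cd^{94}\E\mathcal Z=(1+o(1))(\E\mathcal Z)^2.$$
Hence a.a.s.\ $\mathcal Z>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $k=O(\log n)$]
Take $N=n$, $d=k-1$, $\ell=(L_1,\dots,L_d)$ and $a_0=\Phi(\log n/d)$. By Lemma \ref{lm:rate}, $a_0$ is bounded away from $1$ and $\delta=e^{-I(a_0)}\asymp\sqrt{a_0}$. Fix a small $\eps>0$ and a constant $\beta<1$ with $(1+\eps)^2a_0\le\beta$. We consider $a=(1\pm\eps)a_0$ and $t=t(a)$. Again by Lemma \ref{lm:rate},
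\begin{equation}\label{eq:margin}
t\asymp1/a,\qquad|I(a)-I(a_0)|\ge c,\qquad e^{-dI(a_0)}=1/n,\qquad\rho=O(a/d^2).
\end{equation}
Below, $\eta\in(0,\eps)$ is a small constant chosen last. The constants $c,C$ do not depend on it.

\emph{Averages over the arcs.} Let $x_j=pL_j$. For $j\le d$ let $\bar x_j=p\bar\ell_j=x_j+O(d^{-3})$, with $\bar\ell_j$ from Lemma \ref{lm:round}, and put $b_j=e^{a\bar x_j}$. Suppose that $f$, possibly depending on $n$, satisfies $|f(0)|+|f'(x)|\le Ce^{\beta'x}$ for a fixed $\beta'<1$. Lemma \ref{lm:couple} and the weak law for uniformly integrable variables give a.a.s.\ $\frac1d\sum_{j\le d}f(\bar x_j)=\E f(X)+o(1)$, and likewise for the $x_j$. Also $\max X_j\sim\log k$ in probability. So a.a.s.
\begin{equation}\label{eq:sizes}
\sum_{j\le k}(1+x_j)^2e^{\beta x_j}\le Cd,\qquad\max_{j\le k}(1+x_j)e^{\beta x_j}=o(d),\qquad\sum_{j\le d}x_j\ge\frac d2,
\end{equation}
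and the same holds for $(\bar x_j)_{j\le d}$. By \eqref{eq:laplace} and \eqref{eq:margin}, the functions $\Lambda(t)-\Lambda(te^{ax})$ and $(e^{ax}\Lambda'(te^{ax})-1)/a$ are also admissible choices of $f$. Using \eqref{eq:tilt}, we get a.a.s.
\begin{equation}\label{eq:lln}
\sum_{j\le d}\big(t-\Lambda(tb_j)\big)=dI(a)+o(d),\qquad\sum_{j\le d}b_j\Lambda'(tb_j)=d+o(da).
\end{equation}
We will apply Proposition \ref{prp:hit} conditionally on such a vector $(\bar x_j)$, as Lemma \ref{lm:round} allows.

\emph{Lower bound.} Let $a=(1-\eps)a_0$, and suppose that $e^{ps}\ee(\alpha)$ is a root with $0\le s\le a$. Choose $\phi_j\in[-\frac12,\frac12)$ congruent to $\alpha L_j$. Then
$$\sum_{j\le k}(\ee(\phi_j)-1)=-\sum_{j\le k}(e^{sx_j}-1)\ee(\phi_j)=O(da).$$
The real part gives $\sum\phi_j^2=O(da)$, and then the imaginary part gives $\sum\phi_j=O(da)$. As $\sum\phi_j\equiv n\alpha$, the argument $\alpha$ is within $a/(d^2n)$ of a point $\alpha'$ of one of the cosets
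$$\frac{ma}{d^2n}+\mT_n,\qquad m\in\mZ,\ |m|\le d^4.$$
If $h(\alpha')\le d^{30}$, then by \eqref{eq:count} $\alpha$ lies in a deterministic set covered by $O(d^{68})$ intervals of length $p$. Proposition \ref{prp:noroot}, with $\beta$ in place of $a$, a.a.s.\ excludes all such roots.

Now let $h(\alpha')>d^{30}$. In the identity $\sum_{j\le k}e^{sx_j}\cos2\pi\phi_j=k$, the last term is at most $1+o(da)$. Replace $\alpha$ by $\alpha'$ and $x_j$ by $\bar x_j$ in the other terms, and round $s$ down to a multiple of $a/d^2$. By \eqref{eq:sizes} their sum changes by $O(a/d)$. Thus $\alpha'\ell$ belongs to the set $S$ of all $\phi\in\mT^d$ with
$$\sum_{j\le d}e^{s'\bar x_j}\cos2\pi\phi_j\ge d-\eta da\quad\text{for some }s'\in[0,a]\cap\frac a{d^2}\mZ.$$
On $S$ we have
\begin{equation}\label{eq:ball}
\sum_{j\le d}(1-\cos2\pi\phi_j)\le\sum_{j\le d}(b_j-1)+\eta da=O(d\delta^2),
\end{equation}
so Proposition \ref{prp:hit} applies. On $S^+$ the defining inequality holds with $2\eta$ in place of $\eta$. The exponential Markov inequality, \eqref{eq:lln} and \eqref{eq:margin} give, for small $\eta$,
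$$|S^+|\le(d^2+1)\exp\Big(-td+2\eta tda+\sum_{j\le d}\Lambda(tb_j)\Big)\le e^{-dI(a)+C\eta d}\le\frac{e^{-cd}}n.$$
Part (i) of the proposition, summed over the $2d^4+1$ cosets, a.a.s.\ excludes these roots too. Hence a.a.s.\ $\lambda\ge1-e^{-pa}=(1-\eps-o(1))pa_0$.

\emph{Upper bound.} Let $a=(1+\eps)a_0$, and let $\nu$ be the product of the laws $\nu_{tb_j}$, $j\le d$. Put $\xi_j=b_j\ee(\phi_j)-1-2\pi i\phi_j$. Define $S\subset[-\frac12,\frac12)^d$ by the conditions
\begin{equation}\label{eq:target}
\Big|\sum_{j\le d}\xi_j\Big|\le\eta^2da,\qquad
\Big|\sum_{j\le d}\bar x_jb_j\ee(\phi_j)\Big|\ge\frac{\Lambda'(t)}4d,\qquad
\Big|\sum_{j\le d}\phi_j\Big|\le\eta\sqrt{da}.
\end{equation}
Note that $\Lambda'(t)\ge c$. Under $\nu$ the first sum has mean $o(da)$ by \eqref{eq:lln}. Since $|\xi_j|\le a\bar x_jb_j+C\phi_j^2$, its variance is $o(d^2a^2)$ by \eqref{eq:laplace} and \eqref{eq:sizes}. The second sum has mean at least $\Lambda'(t)d/2$ and variance $o(d^2)$. The third has variance at most $Cda$. It is symmetric and unimodal, as this property is preserved by convolution (Wintner's theorem), so the third condition has probability at least $c\eta$. Altogether $\nu(S)\ge c\eta$ for large $d$.

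The real part of the first condition reads $|\sum b_j\cos2\pi\phi_j-d|\le\eta^2da$. This implies \eqref{eq:ball}. It also bounds the density of $\nu$ on $S$ by $\exp(dI(a)+C\eta^2d+o(d))$. By \eqref{eq:margin}, $|S|\ge e^{cd}/n$ for small $\eta$. Part (ii) of Proposition \ref{prp:hit} a.a.s.\ provides $\alpha\in\mT_n$ with $\alpha\ell\in S^+$.

Choose real numbers $\phi_j\equiv\alpha L_j$, $j\le d$, within $\rho$ of the coordinates of a point of $S$. They satisfy \eqref{eq:target} up to factors of $2$. Put $\phi_k=-\sum_{j\le d}\phi_j$. As $n\alpha\in\mZ$, we have $\phi_k\equiv\alpha L_k$. For complex $u$ with $|u-a|\le\eta a$,
\begin{align*}
k\big(F(e^{pu}\ee(\alpha))-1\big)&=\sum_{j\le k}\big(e^{ux_j}\ee(\phi_j)-1-2\pi i\phi_j\big)\\
&=(u-a)\sum_{j\le d}\bar x_jb_j\ee(\phi_j)+O(\eta^2da).
\end{align*}
Here the $k$th term is $O(\phi_k^2)+o(da)$. In the other terms we replaced $x_j$ by $\bar x_j$ and expanded around $u=a$, using \eqref{eq:sizes}. On the circle $|u-a|=\eta a$ the main term has modulus at least $c\eta da$. For small $\eta$, Rouch\'e's theorem yields a zero $u$ inside. Since $\Re u>0$, it gives a root, and $\lambda\le p\,\Re u\le(1+\eps)^2pa_0$.

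As $\eps$ was arbitrary, the asymptotic formula follows. The two special cases in the theorem follow from Lemma \ref{lm:rate}, which gives $\Phi(x)\sim\frac\pi ee^{-2x}$ as $x\ra\infty$.
\end{proof}

\section{Fluctuations for polynomially many hubs}
\label{sec:fine}

We now return to the range of parameters of \cite{GH}. Let $Z$ be the totally skewed $1$-stable variable with
$$\E e^{i\theta Z}=\exp\int_0^\infty\big(e^{i\theta y}-1-i\theta y\one_{y\le1}\big)\frac{dy}{y^2},$$
and let
$$\kappa=1+\int_0^\infty\big(\Lambda(u)-u\one_{u>1}\big)\frac{du}{u^2}.$$

\begin{theorem}\label{thm:fine}
Assume $k\ra\infty$ and $k^{\rho_l}\le L\le k^{\rho_u}$ for constants $0<\rho_l<\rho_u$.
\begin{enumerate}
\item[(i)] For fixed $0<a<1$ we have $P(\lambda\le a/L)=k^{1-1/a+o(1)}$.
\item[(ii)] The variable $k^{1-L\lambda}-\log\log L$ converges in distribution to $Z+\kappa$. In particular, a.a.s.\ $L\lambda=1-(\log\log\log n+o(1))/\log k$.
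\end{enumerate}
\end{theorem}

In \cite{GH} the bound $\lambda>1/(L\log^\gamma k)$ is shown to fail with probability smaller than any power of $k$. By (i), this remains true with any function tending to infinity in place of $\log^\gamma k$, and with no bounded function. The constant $\kappa$ is the one proposed by Granville and Soundararajan for the maximum of $|\zeta(1+it)|$ in \cite[(1.1a)]{GS}. In our setting the longest arcs play the role of the small primes.

\begin{proof}[Proof of (i)]
Let $r=1/(1-ap)$ and $T=\lfloor(1-\eps)a^{-1}L\log k\rfloor$. Then $r^T=k^{1-\eps+o(1)}$, $V\le r^T/(1-a)$ and $(qr)^T\ra0$. Apply Lemma \ref{lm:conc} to $Y_\ell$ with $\Theta=\mT$ and $\eta=1/2$. By \eqref{eq:Ymean}, the probability that $L_{\max}\le T$ and there is a root with $|w|\le r$ is $O(\exp(-k^{\eps/2}))$. By \eqref{eq:longest}, $P(L_{\max}>T)\le k^{1-(1-\eps)/a+o(1)}$. Letting $\eps\ra0$ gives the upper bound.

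Now let $T=\lceil a^{-1}L\log k\rceil$. By \eqref{eq:vieta}, $L_{\max}>T$ implies $\lambda\le a/L$. We have
$$P(L_1>T)=\prod_{i=1}^{k-1}\Big(1-\frac T{n-i}\Big)=k^{-1/a+o(1)},$$
and $P(L_1>T,L_2>T)\le Ck^{-2/a}$ by Lemma \ref{lm:compare}. The Bonferroni inequality gives the lower bound.
\end{proof}

\begin{proof}[Proof of (ii)]
Set
$$g=\log\log L,\qquad M=\log^3n,\qquad y_j=e^{pL_j}/k,\qquad T_B=\lceil L\log(k/B)\rceil.$$
Note that $\log M\asymp g$. Call an arc \emph{long} if $L_j>T_M$. All estimates on random quantities below hold a.a.s.

\emph{Step 1: sums of the weights.} By Lemma \ref{lm:couple}, $y_j=(1+O(k^{-c}))\tilde y_j$, where the $\tilde y_j=e^{X_j}/k$ are independent with density $1/(ky^2)$ on $[1/k,\infty)$. The variable $Z_k=\sum\tilde y_j-\log k$ has characteristic function
$$e^{-i\theta\log k}\Big(1+\frac1k\int_{1/k}^\infty(e^{i\theta y}-1)\frac{dy}{y^2}\Big)^k,$$
so it converges in law to $Z$. Put $v=g+Z_k+\kappa$, so that $v\sim g$. Our goal is to prove $k^{1-L\lambda}=v+o(1)$.

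A sum $\sum f(\tilde y_j)$ has mean $\int_{1/k}^\infty f(y)y^{-2}dy$ and variance at most $\int_0^\infty f(y)^2y^{-2}dy$. Taking $f(y)=y\one_{y\le1/(2B)}$ and subtracting from $\sum\tilde y_j$ gives
\begin{equation}\label{eq:top}
\sum_{L_j>T_B}y_j\le2\log B\qquad\text{for }B\in\{g^2,M\}.
\end{equation}
In particular $1/M\le y_j\le M$ for the long arcs. In the same way, their number $d+1$ satisfies $d\sim M$, and their total excess $N=\sum_j\max(L_j-T_M,0)$ satisfies $N\sim LM$.

Let $t=\tau\log L$ with $\tau>0$ fixed. For $f(y)=y-\Lambda(ty)/t$ and for $f(y)=y-y\Lambda'(ty)$, the variance is $O(1/t)$. The respective means are
\begin{align*}
\int_{t/k}^\infty\frac{u-\Lambda(u)}{u^2}\,du&=\log\frac kt-\kappa+1+o(1),\\
\int_{t/k}^\infty\frac{1-\Lambda'(u)}{u}\,du&=\log\frac kt-\kappa+o(1),
\end{align*}
the second by partial integration. Consequently
\begin{equation}\label{eq:sums}
\begin{aligned}
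\textstyle\sum_j\Lambda(t\tilde y_j)/t&=v+\log\tau-1+o(1),\\
\textstyle\sum_j\tilde y_j\Lambda'(t\tilde y_j)&=v+\log\tau+o(1).
\end{aligned}
\end{equation}

Number the long arcs $1,\dots,d+1$, keeping their order. By exchangeability and \eqref{eq:top}, $y_{d+1}=o(1)$. Given the set of long arcs and all other lengths, the excesses $L_j-T_M$ form a uniform composition of $N$. Round the first $d$ of them as in Lemma \ref{lm:round}, and let $\bar y_j=(1+O(M^{-3}))y_j$ be the resulting weights. Conditionally on these data, Proposition \ref{prp:hit} applies to $\ell=(L_1,\dots,L_d)$. Here $H\sim LM^{-3}$ and $\delta\ra1$, so the condition on $S$ is automatic.

The summands in \eqref{eq:sums} are $O(1)$-Lipschitz functions of the weight $y$, and they are at most $\min(y,ty^2)$. The terms with $\tilde y_j\le2/M$ have total mean $O(t/M)=o(1)$. We may therefore keep only $j\le d$ and use the rounded weights:
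\begin{equation}\label{eq:sums2}
v_\tau:=\sum_{j\le d}\bar y_j\Lambda'(t\bar y_j)=v+\log\tau+o(1),\qquad\sum_{j\le d}\Lambda(t\bar y_j)=t(v_\tau-1+o(1)).
\end{equation}

\emph{Step 2: reduction to the long arcs.} Define $a_1$ by $k^{1-a_1}=g/2$, and let $r=e^{pa_1}$. For $B\in\{g^2,M\}$ we have $B^{1-a_1}\ra1$. With $T=T_B$, and using $qr^2\ge1+p/2$, we get
$$q^T\le\frac Bk,\qquad r^T\le\frac{Ck}{gB},\qquad V\le C(qr^2)^T\le\frac{Ck}{g^2B}.$$
For $\eta=g^{-1}B^{-1/8}$, the bound of Lemma \ref{lm:conc} is therefore $J\exp(O(g)-cB^{3/4})$. We use it twice.

First take $B=g^2$ and $f_\ell=Y_\ell$ for $\ell\le T$. Let $\Theta$ be the set of points within $M^{34}p$ of a fraction with denominator at most $M^{31}$, so that $J=e^{O(g)}$. By \eqref{eq:Ymean}, the arcs with $L_j\le T$ contribute $1+O(1/g)$ to $\bar Y$ on $\Omega(r,\Theta)$. Since $r^{L_j}/k=2y_j^{a_1}/g$, the others contribute $O(\log g/g)$, by \eqref{eq:Ybound} and \eqref{eq:top}. Hence
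\begin{equation}\label{eq:major}
\text{there is no root in }\Omega(r,\Theta).
\end{equation}

Next take $B=M$, $f_\ell=w^\ell$ for $\ell\le T$, and all arguments, so that $J=\lceil L\rceil$. The mean $pw(1-(qw)^T)/(1-qw)$ is $O(1/M)$ when $|\arg w|\ge Mp$. For such $w$ with $1\le|w|\le r$, we thus have uniformly
\begin{equation}\label{eq:minor}
F(w)=\frac1k\sum_{j\le d+1}w^{L_j}+o(1/g).
\end{equation}
Write $w=e^{pu}\ee(\alpha)$ and $z=k^{1-u}$, so that $w^{L_j}/k=y_j^u\ee(\alpha L_j)/z$. Suppose that $\|\alpha\|\ge Mp$, $g/2\le|z|\le g^2$ and $|\Im u|\le1/\log k$. Then $y_j^u=y_j(1+O(g^2/\log k))$ for the long arcs, and so
\begin{equation}\label{eq:local}
zF(w)=\Sigma(\alpha)+o(|z|/g),\qquad\text{where }\Sigma(\alpha)=\sum_{j\le d}\bar y_j\ee(\alpha L_j).
\end{equation}

\emph{Step 3: excluding roots.} Fix $\eps>0$ and take $\tau=e^\eps$. Let $S$ be the set where $\sum\bar y_j\cos2\pi\phi_j\ge v_\tau$. By the exponential Markov inequality and \eqref{eq:sums2}, $|S^+|\le e^{-t+o(t)}=L^{-\tau+o(1)}$, whereas $N=L^{1+o(1)}$. Proposition \ref{prp:hit}(i) shows that $\Re\Sigma(\alpha')<v_\tau$ for all $\alpha'\in\mT_N$ of height above $d^{30}$. Every $\alpha\notin\Theta$ is within $1/N$ of such a point, and $L_j/N=O(\log k/M)$. Therefore
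$$\Re\Sigma(\alpha)\le v+2\eps\qquad\text{for all }\alpha\notin\Theta.$$
Suppose that $e^{pu}\ee(\alpha)$ is a root with $u\ge0$ real and $z\ge v+3\eps$. By \eqref{eq:major}, $\alpha\notin\Theta$. If $z>g^2$, the moduli of the terms in \eqref{eq:minor} are smaller than at $z=g^2$, where they add up to $O(1/g)$. This contradicts $F(w)=1$. If $z\le g^2$, then \eqref{eq:local} gives $z(1+o(1/g))\le v+2\eps$, which is again a contradiction.

\emph{Step 4: finding a root.} Take $\tau=e^{-2\eps}$, and let $S$ be the set where $|\sum\bar y_j\ee(\phi_j)-v_\tau|\le\eps$. Under the product of the laws $\nu_{t\bar y_j}$, the sum has mean $v_\tau$ and variance
$$\sum_{j\le d}\bar y_j^2\big(1-\Lambda'(t\bar y_j)^2\big)\le\frac Ct\sum_{j\le d}\bar y_j=o(1).$$
So $S$ has probability $1-o(1)$. By \eqref{eq:sums2} the density on $S$ is at most $L^{\tau(1+\eps)+o(1)}$. As $\tau(1+\eps)<1$, we get $N|S|\ge L^c\ge d^{100}$. Proposition \ref{prp:hit}(ii) provides $\alpha$ with $\|\alpha\|\ge d^{12}/H\ge Mp$ and $|\Sigma(\alpha)-v|\le4\eps$.

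On the disc $|z-\Sigma(\alpha)|\le\eps$ put $u=1-\log z/\log k$, with the principal logarithm. By \eqref{eq:local}, $z(F(w)-1)=\Sigma(\alpha)-z+o(1)$ there. Rouch\'e's theorem gives a root with $k^{1-\Re u}=|z|\ge v-5\eps$.

Let $e^{pa_*}$ be the smallest modulus of a root. Steps 3 and 4 show that $k^{1-a_*}=v+o(1)$. Finally $L\lambda=L(1-e^{-pa_*})=a_*+O(p)$, so $k^{1-L\lambda}=v+o(1)$ as required.
\end{proof}

The model $B(L,k)$ of \cite{GH} has independent geometric lengths of mean $L$. Given its number of nodes $n$, it has the same lengths as $B_n(k)$. Moreover $|n/(kL)-1|\le k^{-1/3}$ except with probability $O(e^{-ck^{1/3}})$. Theorems \ref{thm:main} and \ref{thm:fine} therefore hold for $B(L,k)$ as well, with $kL$ in place of $n$.

\section{Mixing rates for general interconnections}
\label{sec:general}

Let $W$ be a doubly stochastic $k\times k$ matrix. We modify Definition \ref{def:model} so that the chain moves from the last node of arc $i$ to the first node of arc $j$ with probability $W_{ij}$. Write $\lambda(W)$ for the mixing rate, and $W_0$ for the matrix with all entries $1/k$. As in Proposition \ref{prp:poly} and in \cite{GH2}, $\mu\ne0$ is an eigenvalue if and only if
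\begin{equation}\label{eq:matrix}
Wx=Dx\quad\text{for some }x\ne0,\qquad D=\mathrm{diag}(\mu^{L_j}).
\end{equation}
We use the norm $\|x\|_2^2=\frac1k\sum|x_j|^2$ and the induced operator norm.

\begin{theorem}\label{thm:general}
Assume $k\ra\infty$ and $k/\log n\ra\infty$, and fix $\eps,\sigma_0\in(0,1)$. A.a.s.\ the following hold for all $\sigma\in[\sigma_0,1)$.
\begin{enumerate}
\item[(i)] Every doubly stochastic $W$ with $\|W-W_0\|_2\le\sigma$ satisfies
$$\lambda(W)\ge(1-\eps)\frac{k\log(1/\sigma)}{n\log k}.$$
\item[(ii)] Assume also $k=o(n)$. If $\Pi$ is the permutation matrix of an involution, then $W=\sigma\Pi+(1-\sigma)W_0$ satisfies
$$\lambda(W)\le(2+\eps)\frac{k\log(1/\sigma)}{n\log k}.$$
If $\Pi$ is the identity, then $2+\eps$ can be replaced by $1+\eps$.
\end{enumerate}
\end{theorem}

Thus even the constant in (i) is optimal, and $W$ may be chosen after seeing the arcs. In \cite{GH2} one has $W_{j,i+1}=A_{ij}$ for a symmetric doubly stochastic $A$ with gap at least $\Delta=c\log^{-\alpha}k$, so $\|W-W_0\|_2\le1-\Delta$. Part (i) gives $\lambda\ge c'k/(n\log^{1+\alpha}k)$. If $A$ is the mixture of the reflection $j\mapsto-j \pmod k$ and of $W_0$ with weights $1-\Delta$ and $\Delta$, then $W$ has the form in (ii). So the exponent $1+\alpha$ cannot be lowered within the class of \cite{GH2}.

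\begin{proof}
(i) On the closed unit disc $|Y_\ell|\le p\ell+2$, and $\E(pL_j)^2\le C$ by Lemma \ref{lm:compare}. Combine this with \eqref{eq:longest}, Proposition \ref{prp:noroot} and the maximum principle. We find that a.a.s., for all $|\mu|\le1$,
\begin{equation}\label{eq:good}
L_{\max}\le(1+\tfrac\eps4)L\log k,\qquad|\bar Y(\mu)|\ge\tfrac12,\qquad\|(Y_{L_j}(\mu))_j\|_2\le\log^{1/4}k.
\end{equation}
The rest of the argument is deterministic. Suppose that an eigenvalue $\mu\ne1$ violates the bound. For large $k$ we then have $|\mu|=e^{-s}$ with
$$0\le s\le(1-\tfrac\eps2)\frac{\log(1/\sigma)}{L\log k}.$$
Let $m_j=(1-|\mu|^{2L_j})^{1/2}$. There is $\theta<1$, depending only on $\eps$ and $\sigma_0$, such that
$$m_j^2\le1-\sigma^{2-\eps/2}\le\theta^2(1-\sigma^2),\qquad\|m\|_2^2\le2sL\le\frac{C(1-\sigma^2)}{\log k}.$$
Write a solution of \eqref{eq:matrix} as $x=\bar x\one+x^\perp$, where $x^\perp$ has mean zero. Then
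$$(1-\sigma^2)\|x^\perp\|_2^2\le\|x\|_2^2-\|Wx\|_2^2=\|x\|_2^2-\|Dx\|_2^2=\|(m_jx_j)_j\|_2^2.$$
Taking square roots and using the triangle inequality,
$$\sqrt{1-\sigma^2}\,\|x^\perp\|_2\le|\bar x|\,\|m\|_2+\theta\sqrt{1-\sigma^2}\,\|x^\perp\|_2.$$
Hence $\|x^\perp\|_2\le C|\bar x|/\sqrt{\log k}$. In particular $\bar x\ne0$, and we normalize it to $1$. Summing the coordinates of \eqref{eq:matrix} gives $\sum_j(\mu^{L_j}-1)x_j=0$. Since $\mu\ne1$, this implies
$$\bar Y(\mu)=-\frac1k\sum_jY_{L_j}(\mu)x_j^\perp=O(\log^{-1/4}k),$$
contradicting \eqref{eq:good}.

(ii) Denote the involution by $i\mapsto i'$. The block of $D-\sigma\Pi$ on the orbit $\{i,i'\}$ is singular for exactly one positive $\mu$, namely $\sigma^{2/(L_i+L_{i'})}$. Let $\mu_1\ge\mu_2$ be the two largest of these values, with one value counted for each orbit. We claim that there is an eigenvalue in $[\mu_2,\mu_1]$.

If $\mu_1=\mu_2$, the kernel of $D-\sigma\Pi$ at this point has dimension at least $2$. It contains a nonzero vector of mean zero, which solves \eqref{eq:matrix}. Otherwise, for $\mu_2<\mu<\mu_1$, the vector $x=(D-\sigma\Pi)^{-1}\one$ has coordinates
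$$x_i=\frac{\mu^{L_{i'}}+\sigma}{\mu^{L_i+L_{i'}}-\sigma^2}.$$
Its mean varies continuously from $+\infty$ to $-\infty$ on this interval. Where the mean equals $1/(1-\sigma)$, the vector solves \eqref{eq:matrix}. This proves the claim.

By \eqref{eq:longest}, a.a.s.\ three arcs are longer than some $T=(1-o(1))L\log k$. They meet at least two orbits. So $\mu_2\ge\sigma^{2/T}$, and $\mu_2\ge\sigma^{1/T}$ if $\Pi$ is the identity. The result follows from $\lambda(W)\le1-\mu_2\le\log(1/\mu_2)$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

With fully connected hubs and $k/\log n\ra\infty$, the mixing rate is asymptotically the inverse of the average arc length. With fewer hubs the chain is nearly periodic, and Theorem \ref{thm:main} gives the exact cost. For general interconnections the worst case is set by the longest arcs, and Theorem \ref{thm:general} shows that they cost a factor of order $\log k$ and no more.

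We do not know which sparse interconnections avoid this factor. The examples in Theorem \ref{thm:general}(ii) rely on short cycles of large weight, so expanders of large girth are natural candidates. The optimal strength of the drift, a question raised in \cite{GH}, is also not addressed here, since our proofs use the deterministic motion along the arcs.

\begin{thebibliography}{99}
\bibitem{AL} L.~Addario-Berry and T.~Lei, \emph{The mixing time of the Newman--Watts small world}, in Proc. 23rd ACM-SIAM Symposium on Discrete Algorithms, 2012.
\bibitem{DHN} P.~Diaconis, S.~Holmes and R.~M.~Neal, \emph{Analysis of a nonreversible Markov chain sampler}, Ann. Appl. Probab., 10 (2000), pp.~726--752.
\bibitem{DT} M.~Drmota and R.~F.~Tichy, \emph{Sequences, Discrepancies and Applications}, Lecture Notes in Math. 1651, Springer, 1997.
\bibitem{FG} S.~Feng and B.~Gerencs\'er, \emph{Mixing on the cycle with constant size perturbation}, arXiv:2411.07125.
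\bibitem{G} B.~Gerencs\'er, \emph{Analysis of a non-reversible Markov chain speedup by a single edge}, J. Appl. Probab. (2023), arXiv:1905.03223.
\bibitem{GH} B.~Gerencs\'er and J.~M.~Hendrickx, \emph{Improved mixing rates of directed cycles by added connection}, J. Theoret. Probab., 32 (2019), pp.~684--701, arXiv:1509.01431.
\bibitem{GH2} B.~Gerencs\'er and J.~M.~Hendrickx, \emph{Improved mixing rates of directed cycles with additional sparse interconnections}, arXiv:2307.09949.
\bibitem{GS} A.~Granville and K.~Soundararajan, \emph{Extreme values of $|\zeta(1+it)|$}, arXiv:math/0501232.
\bibitem{La} Y.~Lamzouri, \emph{On the distribution of extreme values of zeta and $L$-functions in the strip $1/2<\sigma<1$}, arXiv:1005.4640.
\bibitem{Ro} C.~A.~Rogers, \emph{Mean values over the space of lattices}, Acta Math., 94 (1955), pp.~249--287.
\end{thebibliography}

\end{document}
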